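# Bridge number and braid index of knots are NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bridge number, the braid index, the meridional rank and every genus-$g$ bridge number of a knot in $S^3$ are NP-hard to compute, even approximately. We also prove that the tunnel number of a link and the rank of a link group are NP-hard to compute.

## 1. Introduction

For a knot $K\subset S^3$, let $\mathrm{br}(K)$ be the braid index and $b(K)$ the bridge number. Doll's genus-$g$ bridge number $b_g(K)$ is the least $n$ such that $K$ can be placed to meet each side of a genus-$g$ Heegaard surface in $n$ trivial arcs [Do]. Let $w_g(K)$ be the least $n$ such that the knot group is generated by $n$ meridians and $g$ further elements, so that $w_0$ is the meridional rank. Either side of a bridge surface carries the knot group, so
$$w_g(K)\le b_g(K)\le b(K)\le \mathrm{br}(K).$$

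**Previous results.** Ito proved that the braid index is computable and posed the problem of determining its complexity [It]. Coward gave an algorithm for the bridge number of hyperbolic knots [Co].

NP-hardness is known for knot genus in an arbitrary 3-manifold [AHT] and for the Heegaard genus of closed 3-manifolds [BDS]. For links in $S^3$ with unboundedly many components, it is known for Thurston complexity [La], trivial sublinks and unlinking number [KT, MRST], and crossing number [MSS]. For knots in $S^3$ there are hardness results for the Jones polynomial [JVW], colouring invariants [KS] and numbers of Reidemeister moves [MRST]. See [TT, §1.3] for a recent list. We know of no earlier hardness result for any invariant in the following theorems, even for links.

**Theorem 1.** *There is an $\varepsilon>0$ such that, for each fixed $g\ge0$, the following problem is NP-hard. Given a diagram of a knot $K$ and an integer $n$, distinguish between*
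$$\mathrm{br}(K)\le n\qquad\text{and}\qquad w_g(K)>(1+\varepsilon)n .$$
*Hence the bridge number, braid index, meridional rank and genus-$g$ bridge number of a knot are each NP-hard to compute, and to approximate within a factor $1+\varepsilon$.*

A link with $c+1$ components has tunnel number at least $c$, and its group has rank at least $c+1$. If the first bound is attained, so is the second.

**Theorem 2.** *Given a diagram of a link with $c+1$ components, it is NP-hard to distinguish between "the tunnel number is $c$" and "the link group has rank greater than $c+1$". Hence both invariants are NP-hard to compute.*

The knots in Theorem 1 are composite. We do not treat the tunnel number of knots, or membership in NP.

Both theorems come from one construction. Let $H$ be a simple graph without isolated vertices, with $n_0$ vertices, $n_1\ge1$ edges and vertex cover number $\mathrm{vc}(H)$. Put
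$$k_0=n_0+4n_1,\qquad \kappa=\mathrm{vc}(H)+2n_1,\qquad t=8(g+4)k_0,\qquad N=12\,t\,k_0^2 .$$

**Theorem 3.** *In time polynomial in $k_0$ and $g$ one can construct a diagram of a knot $K^*$ such that*
$$(\kappa-\tfrac14)Nt^2\le w_g(K^*)\le \mathrm{br}(K^*)\le(\kappa+\tfrac14)Nt^2 .$$

**Method.** The key idea comes from Eudave-Muñoz [EM]. He places a knot in a neighbourhood of a graph made of circles joined by arcs. The knot runs twice along each arc and wraps around each circle. The boundary of the neighbourhood is then a closed meridionally incompressible surface, and such a surface constrains every small bridge position.

We use one circle for each vertex of a graph and wrap $N$ times around it. A circle that can be made level costs one braid strand instead of $N$, and linked circles cannot both be level. For the lower bound, we replace the analysis of level curves in [EM] by folding, applied to the splitting that the closed surface induces on quotients of the knot group.

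Other ideas are also borrowed. Graphs are encoded by pure braids in [CCNS], following [KT, MRST]. Folding is used to bound meridional rank in [BDJW]. Drilling out meridians to relate tunnel number to bridge number is a device of Kobayashi and Rieck [KR]. We use Bass–Serre theory [Se] freely.

## 2. The knot

**The graph.** Replace each edge $uv$ of $H$ by a path $u,a,b,b',a',v$. The new edges have three types, which we call $ua$, $ab$ and $bb'$; the edges $va'$ and $a'b'$ have the first two types. Subdividing an edge twice raises the vertex cover number by one [Po]. So the new graph has $k_0$ vertices and vertex cover number $\kappa$.

Let $\Gamma$ be the disjoint union of $t$ copies of this graph, called *blocks*. Let $V$ be its vertex set and $k=|V|=tk_0$. Order $V$ block by block, so that each vertex $b$ is immediately followed by its neighbour $a$.

Place *heavy points* $p_x$, $x\in V$, counterclockwise on the unit circle in this order. Between $p_y$ and the next heavy point, place $k$ *light points* $q_{r,y}$, $r\in V$. These belong to the block of $y$.

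Let $D$ be a concentric disk of radius slightly greater than $1$. We close braids in
$$S^3=(D\times S^1)\cup(\partial D\times D^2).$$
The *ray* of a point $p$ is the radial segment from $p$ to $\partial D$. The product of this ray with $S^1$, capped off in $\partial D\times D^2$, is a disk $\Delta_p$ bounded by $\{p\}\times S^1$. Braid words are read from left to right, and half twists are counterclockwise.

**The companion link.** The *clasp* along a chord $pq$ is the pure braid in which $p$ travels along the chord, circles $q$ counterclockwise, and returns. Exchanging the roles of $p$ and $q$ gives the same braid. Clasps along disjoint chords commute. Let $\alpha=\alpha_1\alpha_2\alpha_3\alpha_4\alpha_5$, where:

- $\alpha_1$ is the product of the clasps along $p_yq_{r,y}$, over all $r,y$ in different blocks.
- $\alpha_2,\alpha_3,\alpha_4$ are the products of the clasps along the edges of types $ua$, $ab$, $bb'$ respectively.
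- $\alpha_5$ fixes the heavy points and moves each light point along a chord to the next one in the cyclic lexicographic order of the pairs $(r,y)$. The motions are timed to avoid collisions.

In $\alpha_1$ the clasps at each $p_y$ are consecutive, and their other endpoints occur in counterclockwise order starting from $p_y$. The same rule applies in $\alpha_2$ at each $p_u$. All other orders are arbitrary.

The closure of $\alpha$ has a component $U_x$ for each $x\in V$, and one component $Z$ made of the light strands. The linking number of $U_x$ and $U_y$ is $1$ if $xy$ is an edge and $0$ otherwise. Let $M_x$ and $M_Z$ be thin tubular neighbourhoods of the components.

**Cables and bands.** Replace each $p_x$ by $N$ nearby points $p_x=p_x^1,p_x^2,\dots,p_x^N$, in order along its ray. Replace each light point $q$ by the pair $q,q+\epsilon$, for a fixed small generic vector $\epsilon$. Move these clusters by translation along $\alpha$.

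In a heavy cluster, let $\sigma_i$ be the half twist on $p_x^i,p_x^{i+1}$, and put $d_j=\sigma_{j-1}\cdots\sigma_1$. Append $d_N$ to each heavy cluster, and append one half twist to one light pair. The closure is a link $L$ with components $L_x\subset M_x$ and $L_Z\subset M_Z$, of winding numbers $N$ and $2$.

Finally, for each $x\in V$, append a half twist along the segment from $p_x^1$ to $q_{x,x}$. This joins $L_x$ to $L_Z$ by a band whose core is that segment. The closure is now a knot $K$. Let $K^*$ be the connected sum of $t$ copies of $K$.

There are polynomially many strands and moves, and each move is a word of polynomial length in the Artin generators. So a diagram of $K^*$ can be written down in polynomial time.

## 3. The upper bound

**Proposition 4.** $\mathrm{br}(K)\le Nt\kappa+k+2k^2$.

*Proof.* Let $I$ be the complement of a minimum vertex cover of $\Gamma$. It is an independent set, and $|V\setminus I|=t\kappa$. We reduce the cluster of each $x\in I$ to one strand.

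A chord of type $ab$ joins consecutive heavy points, so it misses all chords between other heavy points. A chord $p_xq_{r,x}$ misses all clasp chords that do not end at $p_x$. We may therefore rearrange $\alpha$ as follows.

1. If $a\in I$, move the clasp $ab$ back until it immediately follows $ua$.
2. If $b\in I$, move the clasp $ab$ forward until it immediately precedes $bb'$.
3. For each $x\in I$, move its clasps in $\alpha_1$ forward until they immediately precede its first other clasp.

Since $I$ is independent, these moves do not interfere with each other. For every $x\in I$, all clasps at $p_x$ are now consecutive, with their other endpoints in counterclockwise order.

Let $p_x$ be the moving point in these clasps. Their product is then one trip of $p_x$ around a simple closed curve $\omega_x$, which runs close to the chords and encloses exactly their other endpoints. The curve $\omega_x$ meets the ray of $p_x$ only at $p_x$, and no other point ever crosses that ray.

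Now pass to the cabled braid. Slide the factor $d_N$ of $x$ along $M_x$ until it immediately follows this trip. Regard the strands inside $\omega_x$ as a single strand numbered $0$. The trip of the cluster is $\Lambda_N$, where
$$\Lambda_j=(\sigma_0\sigma_1\cdots\sigma_{j-1})(\sigma_{j-1}\cdots\sigma_1\sigma_0).$$
The braid relations give $\Lambda_j=\Lambda_{j-1}\,d_j\sigma_0^2d_j^{-1}$, and so
$$\Lambda_jd_j=\Lambda_{j-1}\,\sigma_{j-1}\,d_{j-1}\sigma_0^2 .$$

Apply this with $j=N$. The point $p_x^N$ is then stationary throughout the braid except at the single crossing $\sigma_{N-1}$, and nothing else crosses its ray. In particular the bands do not, since they are attached at $p_x^1$. A Markov destabilization across $\Delta_{p_x^N}$ deletes this strand and this crossing, leaving $\Lambda_{N-1}d_{N-1}\sigma_0^2$. Repeating the step leaves the one strand $p_x^1$, with the word $\sigma_0^{2N}$.

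These changes avoid the rays of the other vertices of $I$. Carrying them out for all $x\in I$ leaves $Nt\kappa+|I|+2k^2$ strands. ∎

## 4. Quotients of the knot group

Choose disjoint circular segments $D_1,\dots,D_t$ of $D$, with $D_i$ containing the points of block $i$. Since $D$ is only slightly larger than the unit disk, we may assume that each chord used above meets only the segments containing its endpoints. Put
$$B_i=(D_i\times S^1)\cup\big((D_i\cap\partial D)\times D^2\big).$$
These are disjoint balls, and $B_i$ contains $M_x$ for all $x$ in block $i$. The curve $Z$ makes $k$ *rounds*, indexed by $r\in V$. In each round it passes once through each of $B_1,\dots,B_t$, in order.

Take a base point on $\partial M_Z$, outside the balls and just before the first round. For $S\subset V$ put
$$Y_S=\pi_1\Big(S^3\setminus\bigcup_{x\in S}U_x\Big).$$
Like all link groups, $Y_S$ is torsion-free. Let $\lambda_Z$ be a longitude of $M_Z$.

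Join the base point to $\partial M_x$ by following $Z$ along $\partial M_Z$ until the band of $x$ is reached, and then following the core of that band. Using this path, let $\mu_x$ be the meridian of $M_x$, and let $\lambda_x$ be the longitude given by translation.

The space $M_x\setminus L_x$ fibres over the circle, with fibre an $N$-punctured disk and monodromy $d_N$. For suitable orientations, the fibre group has a basis of meridians $m_0,\dots,m_{N-1}$ with
$$m_i=\lambda_x^{i}m_0\lambda_x^{-i},\qquad \mu_x=m_0m_1\cdots m_{N-1}=(m_0\lambda_x)^N\lambda_x^{-N}. \tag{1}$$
Here $m_0$ is the meridian reached along the core of the band. The only further relation is $[\lambda_x,\mu_x]=1$.

Define $G_S$ to be the quotient of $Y_S*\langle m\mid m^2\rangle$ by the relations
$$\mu_x=(m\lambda_x)^N\lambda_x^{-N}\quad(x\in S),\qquad [m,\lambda_x]=1\quad\big(x\in (V\setminus S)\cup\{Z\}\big).$$

If $x\notin S$ then $\mu_x=1$ in $Y_S$. Since $N$ is even, the first relation then follows from the second. So for $S'\subset S$ there is a natural epimorphism $G_S\to G_{S'}$. As $G_\emptyset=\langle m\rangle$ has order $2$, the element $m$ is nontrivial in every $G_S$.

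**Lemma 5.** *There is an epimorphism $\pi_1(S^3\setminus K)\to G_V$ that takes a meridian to $m$.*

*Proof.* We first define it for the link $L$. On the exterior of the tubes $M_x$ and $M_Z$, use the natural map to $Y_V$. By (1), this extends over $M_x\setminus L_x$ with $m_0\mapsto m$.

The group $H_1(M_Z\setminus L_Z)$ has a basis consisting of a meridian of $L_Z$ and $\lambda_Z$. Send these to the commuting elements $m$ and $\lambda_Z$. The meridian of $M_Z$ goes to $m^2=1$, as it does in $Y_V$. By van Kampen's theorem we obtain an epimorphism $\pi_1(S^3\setminus L)\to G_V$.

A small ball around a band core meets $L$ in two parallel arcs. Their meridians, based along the core, both map to $m$. So in this ball the homomorphism is the total linking number modulo $2$. The same rule defines a homomorphism after the half twist is inserted, and the two agree on the punctured boundary sphere. ∎

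Call $S$ *admissible* if it meets at least four blocks and each vertex of $S$ has a neighbour in $S$. The set $V$ is admissible. In $Y_S$ put $T_x=\langle\mu_x,\lambda_x\rangle$ for $x\in V$, and $T_Z=\langle\lambda_Z\rangle$. If $S$ is admissible and $x\in S$, linking numbers show that $T_x\cong\mathbb Z^2$. The other $T_x$ are infinite cyclic or trivial.

The next lemma plays the role of incompressibility of the closed surface.

**Lemma 6.** *If $S$ is admissible, the free product $E$ of the groups $T_x$, $x\in V\cup\{Z\}$, injects into $Y_S$.*

*Proof.* Call a block *live* if it meets $S$. The balls $B_i$ express $Y_S$ as a free product of groups $Y^i$, one for each live block. If the block of $x$ is not live, then $T_x=1$.

In round $r$, the passage of $Z$ through a live $B_i$ defines an element $z_{r,i}\in Y^i$. We claim that
$$z_{r,i}=1\iff r\text{ lies in block }i. \tag{2}$$

To see this, let the light points be the moving points in $\alpha_1$, and first omit those clasps. The disks $\Delta_q$ of the light points miss all the $U_x$. Across these disks, the passage can be homotoped into $(C\cap D_i)\times J$, where $C$ is the convex hull of the light points and $J$ is the time interval of $\alpha_5$. This ball misses all the $U_x$ and meets $\partial B_i$ in a disk. So without the clasps the passage is trivial.

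If $r$ lies in block $i$, there are no such clasps. Otherwise the clasps give the passage linking number $1$ with every $U_y$ in block $i$. This proves (2).

List the live passages in order, and extend the list periodically to $j\in\mathbb Z$. Let passage $j$ have block $i(j)$ and element $z_j$. Call $j$ *marked* if $z_j=1$. Put $h_1=1$ and $h_{j+1}=h_jz_j$. The product over the first period is $\lambda_Z^{\pm1}$.

Consider the Bass–Serre tree whose vertices are the elements $h\in Y_S$ and the cosets $hY^i$, with $h$ adjacent to $hY^i$. Its edge stabilizers are trivial. Put $v_j=h_jY^{i(j)}$, and consider the walk $\dots,h_j,v_j,h_{j+1},\dots$.

By (2), each round has at most one marked passage, so at most two consecutive passages are marked. Any four consecutive passages lie in distinct blocks. It follows that the unmarked passages trace a line $\ell$, along which $\lambda_Z$ translates. It also follows that the marked passages trace distinct edges $[h_j,v_j]$ leading off $\ell$.

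The groups $\lambda_Z^sT_r\lambda_Z^{-s}$, for $s\in\mathbb Z$ and $r$ in a live block, correspond bijectively to the marked $j$. Each fixes the corresponding $v_j$, because the band of $r$ is attached during the marked passage of round $r$.

For marked $j$, let $X_j$ be the subtree cut off from $\ell$ by the edge $[h_j,v_j]$. These subtrees are disjoint. A nontrivial element fixing $v_j$ carries the complement of $X_j$ into $X_j$. So a nonempty reduced word $w$ in the groups $\lambda_Z^sT_r\lambda_Z^{-s}$ carries $\ell$ into some $X_j$.

Every element of $E$ has the form $w\lambda_Z^s$. If $w$ is nonempty, this element moves $\ell$ off itself. If $w$ is empty and $s\neq0$, it translates $\ell$. ∎

Fix an admissible $S$. For $x\in S$ put
$$Q_x=\pi_1(M_x\setminus L_x)/\langle\!\langle m_0^2\rangle\!\rangle=W_x\rtimes\langle\lambda_x\rangle,\qquad W_x=\langle m_0\rangle*\cdots*\langle m_{N-1}\rangle,$$
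where each $m_i$ has order $2$ and $m=m_0$. For all other $x\in V\cup\{Z\}$, put $Q_x=\langle m\rangle\times T_x$ and $W_x=\langle m\rangle$. In every case $T_x$ embeds in $Q_x$ and does not contain $m$. Moreover
$$T_x\cap W_x=\langle\mu_x\rangle\ \text{ if }x\in S,\qquad T_x\cap W_x=1\ \text{ otherwise}. \tag{3}$$

Let $\Pi$ be the amalgam of all the $Q_x$ along $\langle m\rangle$. By the normal form theorem, $E$ injects into $\Pi$. Lemma 6 and a comparison of presentations now give
$$G_S=Y_S*_E\Pi . \tag{4}$$
In particular $G_S$ contains $\mathbb Z^2$, and each nontrivial finite subgroup of $G_S$ is conjugate to $\langle m\rangle$.

## 5. Subgroups of $\Pi$ generated by involutions

A *free Coxeter group* is a free product of groups of order $2$. The generators of the factors form a *basis*, and their number is the *rank*. Every involution in such a group belongs to some basis.

**Lemma 7.** *Let $P\le\Pi$ be generated by $n$ involutions. Then $P$ is a free Coxeter group of rank at most $n$. If $P$ meets a $\Pi$-conjugate of $E$ nontrivially, then some basis of $P$ has $N-2$ members in a single conjugate of $W_x$, for some $x\in S$.*

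*Proof.* Let $\mathcal T$ be the Bass–Serre tree of $\Pi$, viewed as a star of groups with centre $\langle m\rangle$ and leaves $Q_x$. Let $\Phi$ be the normal closure of $m$ in $\Pi$. Then $\Pi/\Phi$ is the free product of the groups $Q_x/W_x$. This is torsion-free, so $P\le\Phi$.

The quotient $\Phi\backslash\mathcal T$ is the Bass–Serre tree of that free product. Thus $\Phi$ is the fundamental group of a tree of groups, with vertex groups conjugate to $\langle m\rangle$ or to some $W_x$, and with edge groups of order $2$. Build this tree outwards from one vertex. Each step amalgamates a free Coxeter group along one basis element. So $\Phi$ is a free Coxeter group. For any chosen $x\in S$, it has a basis containing the basis $m_0,\dots,m_{N-1}$ of $W_x$.

Consider the Schreier graph of $P$ with respect to a basis of $\Phi$. Its vertices are the cosets $Ph$, and for each basis element $s$ an edge labelled $s$ joins $Ph$ to $Phs$. Since $P$ is generated by involutions, deleting the loops leaves a tree. By Reidemeister–Schreier, $P$ is a free Coxeter group with one basis element $hsh^{-1}$ for each loop $s$ at $Ph$, where $h$ is the Schreier representative. Abelianizing shows that the rank is at most $n$.

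For the second assertion, conjugate so that $P$ contains a nonempty reduced word $\nu_1\cdots\nu_r$ of $E$, with $\nu_j\in T_{x_j}$. In $\mathcal T$, consider the path
$$\langle m\rangle,\ \ Q_{x_1},\ \ \nu_1\langle m\rangle,\ \ \nu_1Q_{x_2},\ \ \dots,\ \ \nu_1\cdots\nu_r\langle m\rangle .$$
It projects to a closed path in $P\backslash\mathcal T$. This quotient is a tree, because $P$ is generated by elements that fix vertices. So the projected path backtracks at an interior vertex.

It cannot backtrack at a coset of $\langle m\rangle$, because $x_j\ne x_{j+1}$. Hence, for some $j$, an element of $P$ identifies the two edges of the path at $\nu_1\cdots\nu_{j-1}Q_{x_j}$. After a further conjugation, $P$ therefore contains $\nu_j$ or $\nu_jm$. Thus $\nu_j\in\Phi$. By (3), $x=x_j$ lies in $S$ and $\nu_j=\mu_x^d$ with $d\neq0$.

Use a basis of $\Phi$ that contains the basis of $W_x$. The cyclic reduction of $\mu_x^d$ or $\mu_x^dm$ is the cyclic word $(m_0\cdots m_{N-1})^d$, with at most one letter $m_0$ deleted. It labels a closed walk in the Schreier graph.

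If this walk uses only loops, its vertex carries at least $N-1$ loops labelled by the $m_i$. Otherwise, take a leaf of the finite tree that the walk spans. The walk enters the leaf along an edge labelled $s$, follows loops, and leaves along the same edge. Between two occurrences of $s$, the cyclic word contains at least $N-2$ distinct letters.

In both cases one vertex carries $N-2$ loops labelled by the $m_i$. These loops give the required basis elements. ∎

## 6. Folding

Let $\mathcal F$ be the class of finitely generated virtually free groups whose finite subgroups have order at most $2$. By [KPS], these are the fundamental groups of finite graphs of groups of order at most $2$. Call a homomorphism *good* if it kills no involution. For $F\in\mathcal F$ put
$$\beta(F)=\dim H_1(F;\mathbb Q),\qquad \xi(F)=-2\chi(F)\in\mathbb Z,$$
where $\chi$ is the rational Euler characteristic.

In such a graph of groups, $\beta(F)$ is the first Betti number of the graph. Also $\xi(F)=2\beta(F)-2+\chi'$, where $\chi'$ is the Euler characteristic of the subgraph carrying nontrivial groups. Since $\chi'\ge-\beta(F)$,
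$$\xi(F)\ge\beta(F)-2. \tag{5}$$

We use three further standard facts.

- $\xi(F)<0$ if and only if $F$ is finite.
- $\beta(F)=0$ if and only if $F$ is a free Coxeter group. In that case $\xi(F)=\operatorname{rank}F-2$.
- Suppose $F_0$ is a vertex group in a finite splitting of $F$ over finite subgroups. Then $F_0\in\mathcal F$. Replacing $F_0$ by a good quotient $F_0'\in\mathcal F$ gives a good quotient $F'\in\mathcal F$ of $F$. Each of $\beta$ and $\xi$ changes from $F$ to $F'$ by the same amount as from $F_0$ to $F_0'$.

**Lemma 8.** *Let a group $G$ act without inversions on a tree $X$ with at least one edge. Let $F\in\mathcal F$, and let $\varphi:F\to G$ be non-injective.*

*(a) If $F$ is a free Coxeter group, it has a free factor $F_0$ that fixes a vertex of $X$ and contains a nontrivial element fixing an edge at that vertex.*

*(b) If the edge stabilizers in $G$ have order at most $2$, then some finite splitting of $F$ over finite subgroups has a vertex group $F_0$ that fixes a vertex of $X$ and on which $\varphi$ is not injective.*

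*Proof.* Consider cocompact $F$-trees $X'$ with an equivariant map $f:X'\to X$ taking edges to edges. Require the edge stabilizers of $X'$ to be trivial in (a) and finite in (b). Such trees exist: start with one whose vertex stabilizers are finite, map it equivariantly to $X$, then subdivide and collapse edges as needed.

Choose $X'$ with the fewest edge orbits and, subject to that, the fewest edge orbits with trivial stabilizer. Suppose that no vertex stabilizer of $X'$ satisfies the conclusion.

Suppose distinct edges $e,e'$ at a vertex $v$ have the same image. The subgroup $A$ of $\mathrm{Stab}(v)$ fixing $f(e)$ is trivial in (a), and has order at most $2$ in (b). Fold $e$ and $e'$ equivariantly [BF]. The result is again a tree mapping to $X$.

The stabilizer of the new edge is generated by the stabilizers of $e$ and $e'$, together with $\gamma$ if $e'=\gamma e$. Such a $\gamma$ fixes $v$, since it does not invert $f(e)$. So the new stabilizer lies in $A$, and the new tree is of the allowed kind. But the fold either lowers the number of edge orbits or enlarges a trivial edge stabilizer. This contradicts the choice of $X'$.

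Hence $f$ is locally injective, and so injective. Then $\ker\varphi$ lies in every vertex stabilizer of $X'$, and each of these satisfies the conclusion. This is a contradiction. ∎

**Lemma 9.** *Let $S$ be admissible, let $F$ be a free Coxeter group of rank $n$, and let $\varphi:F\to G_S$ be good and non-injective. Then one of the following holds, with all maps good.*

1. *$\varphi$ factors through a free Coxeter quotient of $F$ of rank less than $n$.*
2. *For some $x\in S$, the composite $F\to G_S\to G_{S\setminus\{x\}}$ factors through a free Coxeter quotient of $F$ of rank $n-(N-3)$.*

*Proof.* Apply Lemma 8(a) to the tree of (4), and write $F=F_0*F_1$. Both factors are free Coxeter groups. Since $F_0\neq1$ and $Y_S$ is torsion-free, we may conjugate so that $P=\varphi(F_0)$ lies in $\Pi$.

By Lemma 7, $P$ is a free Coxeter group of rank at most that of $F_0$. If its rank is smaller, then $P*F_1$ gives the first alternative.

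If the ranks are equal, then $F_0\to P$ is an isomorphism, because finitely generated residually finite groups are Hopfian. So $P$ meets a $\Pi$-conjugate of $E$ nontrivially. By Lemma 7, some $N-2$ members of a basis of $F_0$ map into one conjugate of $W_x$, with $x\in S$. The image of $W_x$ in $G_{S\setminus\{x\}}$ is $\langle m\rangle$, so these members all have the same image there. Identifying them gives the second alternative. ∎

Let $\mathrm{Fr}(c)$ be the free group of rank $c\geq0$. For sets $S_1,\dots,S_t$, each admissible or empty, let $\mathbb G_c(S_1,\dots,S_t)$ be the amalgam of
$$G_{S_1},\ \dots,\ G_{S_t},\ \ \langle m\rangle\times\mathrm{Fr}(c)$$
along $\langle m\rangle$. We view it as a graph of groups with a central vertex $\langle m\rangle$, with $c$ loops at that vertex, and with one edge to each $G_{S_j}$. All edge groups are $\langle m\rangle$. Every involution is conjugate to $m$, so shrinking the sets $S_j$ induces a good epimorphism.

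**Proposition 10.** *Let $F\in\mathcal F$ have a good epimorphism onto $\mathbb G_c(V,\dots,V)$, and put $d=\beta(F)-c$. Then*
$$\xi(F)\ge c-2+(N-3)(t-d)(t-3)\,\kappa .$$

*Proof.* We repeatedly modify a good epimorphism $\varphi:F\to\mathbb G_c(S_1,\dots,S_t)$, starting from the given one. While some $S_j$ is nonempty, the target contains $\mathbb Z^2$, so $\varphi$ is not injective. Lemma 8(b) gives a vertex group $F_0$ on which $\varphi$ is not injective. Since $\varphi$ is good, $F_0$ is infinite.

*Case A: $\varphi(F_0)$ is finite.* Replace $F_0$ by $\varphi(F_0)$.

Otherwise, after conjugation, $\varphi(F_0)\le G_{S_j}$ for some nonempty $S_j$. There are two further cases.

*Case B: $\beta(F_0)>0$.* Replace $S_j$ by $\emptyset$, and replace $F_0$ by its image in $G_\emptyset=\langle m\rangle$. This lowers $\beta(F)$.

*Case C: $\beta(F_0)=0$.* Replace $F_0$ by the quotient given by Lemma 9. In the second alternative of that lemma, $\xi(F)$ falls by $N-3$. We then delete $x$ from $S_j$ and call $x$ *paid*. We also delete any vertices left without a neighbour in $S_j$. If $S_j$ now meets only three blocks, we replace it by $\emptyset$.

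In each case we again have a good epimorphism, and each $S_j$ is admissible or empty. Each step lowers $\xi(F)$ and does not raise $\beta(F)$. Throughout, $F$ maps onto $\mathrm{Fr}(c)$, so $\beta(F)\ge c$, and (5) gives $\xi(F)\ge c-2$. The process therefore stops, with every $S_j$ empty.

Case B occurs at most $d$ times. So for at least $t-d$ indices $j$, the set $S_j$ changes only through Case C. For such a $j$, exactly $t-3$ blocks are deleted completely before the last three are discarded.

Consider an edge in one of these $t-3$ blocks. Whichever endpoint was deleted first still had a neighbour at that time, so it was paid. The paid vertices of the block therefore form a vertex cover, and there are at least $\kappa$ of them.

In total at least $(t-d)(t-3)\kappa$ vertices are paid, and each lowers $\xi(F)$ by $N-3$. ∎

## 7. Proofs of the theorems

We have $3/N\le1/t$, $(g+4)/t=1/(8k_0)$, $\kappa\le k_0$ and $2g\le Nt^2/8$. Hence
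$$(N-3)(t-g)(t-3)\kappa-2g\ \ge\ Nt^2\Big(1-\frac1{8k_0}\Big)\kappa-2g\ \ge\ (\kappa-\tfrac14)Nt^2. \tag{6}$$

**Proof of Theorem 3.** Braid index is subadditive under connected sum. So Proposition 4 gives
$$\mathrm{br}(K^*)\le t(Nt\kappa+3k^2)=(\kappa+\tfrac14)Nt^2 .$$

By Lemma 5, the group of $K^*$ maps onto $\mathbb G_0(V,\dots,V)$, taking meridians to conjugates of $m$. Suppose it is generated by $n$ meridians and $g$ further elements. Let $F$ be the free product of $\mathrm{Fr}(g)$ and a free Coxeter group of rank $n$. The generators define a good epimorphism $F\to\mathbb G_0(V,\dots,V)$.

Here $\beta(F)=g$ and $\xi(F)=n+2g-2$. Proposition 10 and (6) give $n\ge(\kappa-\frac14)Nt^2$. ∎

**Proof of Theorem 1.** By [PY, ALMSS], there are constants $\Delta$ and $\eta>0$ for which the following problem is NP-hard: given a graph $H$ of maximum degree at most $\Delta$ and an integer $s$, distinguish $\mathrm{vc}(H)\le s$ from $\mathrm{vc}(H)>(1+\eta)s$.

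We may delete isolated vertices. We may also assume $1\le n_1\le\Delta s$ and $s\le n_0$, since the other instances are trivial. Output $K^*$ and the integer
$$n=(s+2n_1+\tfrac14)Nt^2\le(2\Delta+2)sNt^2 .$$

If $\mathrm{vc}(H)\le s$, Theorem 3 gives $\mathrm{br}(K^*)\le n$. If $\mathrm{vc}(H)>(1+\eta)s$, then $\mathrm{vc}(H)-s\ge1$, and Theorem 3 gives
$$w_g(K^*)-n\ \ge\ \big(\mathrm{vc}(H)-s-\tfrac12\big)Nt^2\ >\ \tfrac12\eta sNt^2\ \ge\ \frac{\eta}{4\Delta+4}\,n .$$
So we may take $\varepsilon=\eta/(4\Delta+4)$. ∎

**Proof of Theorem 2.** Given $H$ and $s$ as above, construct $K^*$ with $g=1$, and put $c=(s+2n_1+\frac14)Nt^2$. Let $L^*$ be the union of $K^*$ and $c$ small meridian circles.

Suppose $\mathrm{vc}(H)\le s$. Then $K^*$ has a $c$-bridge position. Slide one circle to each upper bridge. The exterior of the upper tangle, pushed slightly off the boundary of the knot exterior, is a handlebody. It is a regular neighbourhood of the circles together with $c-1$ arcs joining them.

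The rest of the knot exterior is a compression body, obtained from $T^2\times[0,1]$ by adding $c-1$ one-handles. Removing one vertical arc from it leaves a handlebody. These $c$ arcs form a tunnel system, so $L^*$ has tunnel number $c$.

Conversely, suppose the group of $L^*$ has rank at most $c+1$. This group is the amalgam of the group of $K^*$ with $\mathbb Z\times\mathrm{Fr}(c)$ along a meridian. It therefore maps onto $\mathbb G_c(V,\dots,V)$.

Apply Proposition 10 to $F=\mathrm{Fr}(c+1)$, for which $d=1$ and $\xi(F)=2c$. With (6), this gives
$$c\ge(N-3)(t-1)(t-3)\kappa-2\ge(\kappa-\tfrac14)Nt^2 .$$
So $\mathrm{vc}(H)\le s+\frac12$, and hence $\mathrm{vc}(H)\le s$. ∎
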